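# Validity of contextual formulas with past and counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** A contextual formula contains variables that stand for arbitrary formulas with holes, and it is valid if all its instances are. Esparza and Rubio showed that contextual validity in LTL and CTL is no harder than ordinary validity, and proposed the μ-calculus as the general setting for this question. We answer it for the μ-calculus with past and counting modalities. Over arbitrary structures, contextual validity is undecidable, already for the linear-time μ-calculus with past and one context variable. Over finite Kripke structures it is EXPTIME-complete, even if modalities compare numbers of successors and predecessors by linear inequalities. The special case without contexts settles the finite satisfiability problem of the full graded μ-calculus, that is, of the description logic μALCIQ. The upper bound holds although smallest finite counterexamples can have non-elementary size. We also deduce that contextual validity is decidable for the linear-time μ-calculus without past.

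## 1 Introduction

Laws of fixpoint logics usually quantify over *contexts*, that is, formulas with holes. A familiar one is the rolling rule
$$\mu X.\,c[d[X]]\;\equiv\;c[\mu X.\,d[c[X]]],$$
which holds in every structure, whichever contexts replace $c$ and $d$. Other laws need the system to be finite. Suppose that every state has exactly one successor and at most one predecessor. If $\mathbf F$ means "eventually" and $\mathbf P$ means "at some time in the past", then
$$c[\mathbf F p]\;\equiv\;c[\mathbf P p]$$
holds in every finite system of this kind, because such a system is a union of cycles. It fails on the natural numbers. To state this law together with its hypothesis we need fixpoints, past and counting.

Esparza and Rubio [9] asked whether contextual laws can be verified automatically. They reduce contextual to ordinary validity for propositional logic, LTL and CTL, and they state such a reduction for the modal μ-calculus (see Remark 3). These logics have the finite model property. With past and counting the property is lost, so there are two questions: which laws hold in all systems, and which hold in all finite-state systems?

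For *ordinary* formulas, those without context variables, the first question is well understood. The μ-calculus with converse and graded modalities is EXPTIME-complete [4]. The second has been answered for any two of the three features:

- Fixpoints with graded modalities have the finite model property and are decidable [17].
- Fixpoints with past were handled by Bojańczyk [3], and guarded fixpoint logic by Bárány and Bojańczyk [1].
- Past with counting was handled by Calvanese [6], by Lutz, Sattler and Tendera [19], and by Pratt-Hartmann [20]. Arithmetic constraints were added in [2].

We know of no published decision procedure for the three features together, even if counting can only say "at most one". We answer both questions for contextual formulas.

**First result.** Over arbitrary structures, contextual validity is undecidable (Theorem 4). This holds already on ω-words, for the linear-time μ-calculus with past, whose ordinary validity problem is in PSPACE [23]. The valid laws are not even recursively enumerable. So they have no complete proof system, and there is no effective reduction to ordinary validity.

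**Second result.** Over finite Kripke structures, contextual validity is EXPTIME-complete (Theorem 17). This is our main result. It includes the finite satisfiability problem for ordinary formulas (Theorem 11), and it allows modalities such as "more predecessors satisfy $\varphi$ than successors violate $\psi$". It also yields a decision procedure for the contextual linear-time μ-calculus without past (Corollary 19).

The difficulty is that finiteness imposes two interacting kinds of constraints. Least fixpoints require decreasing ranks, and counting requires linear equations between the numbers of states of each kind. We need one equation for each tuple of ranks, and we have no bound on the ranks. However, ranks are only ever compared. If we take them to be rational numbers, the infinitely many equations are invariant under all increasing bijections of $\mathbb Q$, and can be solved symbolically. Contexts add a connectivity requirement, which we meet by cutting and rejoining models.

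**Third result.** The smallest finite counterexample to an ordinary formula can have non-elementary size (Theorem 21). So the second result cannot be obtained by searching through models of bounded size.

**Structure of the paper.** Section 2 introduces the logic, and Section 3 proves undecidability. Sections 4 and 5 decide finite validity for ordinary and contextual formulas, respectively. Section 6 studies the size of counterexamples, and Section 7 concludes. Two combinatorial lemmas are proved in the appendices.

## 2 The contextual μ-calculus with past and counting

**Structures.** Fix an infinite set $AP$ of atomic propositions. Let $Act$ be a finite set of actions, which is part of the input, and let $Act^\pm=Act\cup\{\bar a\mid a\in Act\}$, with $\bar{\bar a}=a$. A *transition system* has a set $S$ of states, relations $\to_a$ for $a\in Act$, and a labelling $\ell\colon S\to\mathcal P(AP)$. We write $s\to_{\bar a}t$ for $t\to_a s$. Every state has finitely many incoming and outgoing transitions.

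As in [9], a *Kripke structure* is a transition system in which every state has an outgoing transition. The words *connected*, *component* and *bridge* refer to the undirected multigraph with one edge per transition.

**Formulas.** Contextual formulas are given by
$$\varphi::=p\mid\neg p\mid X\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\mu X.\varphi\mid\nu X.\varphi\mid\theta\mid c[\varphi]\mid\bar c[\varphi].$$
Here $c$ is a context variable, and $\theta$ is a *modality*
$$\sum_{i=1}^{r}k_i\cdot\#_{a_i}\varphi_i\;\ge\;k_0+\sum_{a\in Act^\pm}l_a\cdot\#_a,\tag{1}$$
with $r\ge0$, $a_i\in Act^\pm$, $k_1,\dots,k_r\in\mathbb N$ and $k_0,l_a\in\mathbb Z$. Numbers are written in binary. At a state, $\#_a$ is the number of $a$-successors, and $\#_a\varphi$ is the number of those that satisfy $\varphi$. Thus (1) is monotone in every $\varphi_i$, and fixpoints have their usual meaning.

Special cases are $\langle a\rangle\varphi:=(\#_a\varphi\ge1)$, $[a]\varphi:=(\#_a\varphi\ge\#_a)$, and the graded modalities of [4, 17]. The formula $\mathbf E\varphi:=\mu X.\,\varphi\vee\bigvee_{a\in Act^\pm}\langle a\rangle X$ says that $\varphi$ holds somewhere in the current component. Its dual $\mathbf A\varphi$ says that $\varphi$ holds everywhere in it.

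**Contexts.** A *context* is an ordinary formula without free variables in which a hole $[\ ]$ may occur as an unnegated atom. On a transition system it denotes a monotone operator $f\colon\mathcal P(S)\to\mathcal P(S)$. Its De Morgan dual denotes $U\mapsto S\setminus f(S\setminus U)$.

An *instantiation* $\sigma$ assigns a context to every context variable. The ordinary formula $\sigma(\varphi)$ is obtained by using $\sigma(c)$ for $c$ and its dual for $\bar c$, and filling the holes with the arguments. Since the dual of a modality is a modality, closed contextual formulas are closed under negation.

**Definition 1 (validity and finite validity).** A closed contextual formula $\varphi$ is *valid* if, for every $\sigma$, the formula $\sigma(\varphi)$ holds at every state of every Kripke structure. It is *finitely valid* if this is so for all finite Kripke structures. It is *(finitely) satisfiable* if $\neg\varphi$ is not (finitely) valid.

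**Games.** We view a formula as a graph whose vertex set $V$ consists of its subformulas. Every variable has an edge to its binder, and variables and binders count as disjunctions with one disjunct. Each vertex $\psi$ has a priority $\Omega(\psi)\le2|V|$.

The evaluation game has positions $(s,\psi)$. Verifier moves at disjunctions, Refuter moves at conjunctions, and a literal ends the play according to its truth value. At a modality (1), Verifier chooses sets $U_i$ of $a_i$-successors of $s$ such that the inequality holds with $|U_i|$ in place of $\#_{a_i}\varphi_i$. Refuter then moves to some $(t,\varphi_i)$ with $t\in U_i$. Similarly, at an operator $f$, Verifier chooses $U$ with $s\in f(U)$, and Refuter chooses $t\in U$.

A player who cannot move loses. Verifier wins an infinite play if the largest priority seen infinitely often is even. With the standard priorities, a formula holds at $s$ iff Verifier wins from the corresponding position, and one positional strategy wins from all her winning positions [5, 7]. We say that $\psi\in V$ *holds at* $s$ if she wins from $(s,\psi)$.

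Conversely, every such graph with priorities unfolds into an equivalent formula [18]. Our upper bounds apply to formulas given as graphs.

**Linear time.** An ω-word is a Kripke structure on $\mathbb N$ with one action $a$ and transitions $i\to_a i+1$. The *linear-time μ-calculus* is interpreted at the first position of an ω-word. Its formulas and contexts use only the modality $\mathbf X=\langle a\rangle$. The version *with past* also has $\langle\bar a\rangle$ and $[\bar a]$.

A *lasso* is a finite, possibly empty, path leading into a cycle. An operator $f$ on a lasso is *local* if whether $s\in f(U)$ depends only on the states of $U$ that are reachable from $s$. Contexts without past denote local operators.

**Lemma 2 (definable operators).** *On a finite connected transition system, every monotone operator is denoted by a context, after fresh propositions are added. On a lasso, every local monotone operator is denoted in this way by a linear-time context without past.*

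*Proof.* Let the fresh proposition $q_s$ hold exactly at $s$, and take
$$\bigvee_{(s,U):\ s\in f(U)}\Big(q_s\wedge\bigwedge_{t\in U}\mathbf E(q_t\wedge[\ ])\Big).$$
On a lasso, use only sets $U$ of states reachable from $s$, and replace $\mathbf E$ by $\mathbf F$. ∎

**Remark 3.** We do not use the reductions of [9]. They replace $c[\psi]$ by a proposition, which loses information if $\psi$ contains a variable bound outside it. For example, the polynomial reduction sends the valid formula $\mu X.c[X]\to\nu Y.c[Y]$ to an invalid one. The latter fails on a single state where only the propositions for $X$ and $c[X]$ hold. Recursion through a context is also what drives the next section.

## 3 Validity over arbitrary structures

We begin with the negative result. It rests on one observation. If $c[\varphi]$ and $\bar c[\psi]$ hold at the same state, then by monotonicity some state satisfies both $\varphi$ and $\psi$. So a context variable can force two fixpoint computations to jump to the same place.

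**Theorem 4.** *Validity of contextual formulas of the linear-time μ-calculus with past is $\Pi^0_1$-complete, even with one context variable. Validity of contextual formulas over all Kripke structures is $\Pi^0_1$-hard.*

*Proof.* On words, the validity of each instance is decidable [23], which gives the upper bound. For hardness we reduce Post's correspondence problem to satisfiability.

Let $(g_1,h_1),\dots,(g_r,h_r)$ be pairs of nonempty words over $\Gamma$. A *letter* is an element of $\Gamma\times\{0,1\}$, and its second component is its *side*. The *twin* $e'$ of a letter $e$ has the same symbol and the other side. Write $w^j$ for the copy of a word $w$ on side $j$. Let $\varphi_0$ be an ordinary formula that defines the ω-regular language
$$(g_1^0h_1^1+\dots+g_r^0h_r^1)^+\,\mathsf{blank}^\omega.$$
The instance has a solution iff the two sides spell the same word in some model of $\varphi_0$.

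Let $\mathbf G^+$ and $\mathbf H^+$ mean "at all strictly later positions" and "at all strictly earlier positions". Let $\mathit{side}_j$ be the disjunction of the letters of side $j$. Define
$$\begin{aligned}
R&:=\mu Y.\nu Z.\ \bigwedge_e\big(e\to c[e'\wedge Z]\big)\wedge\bigwedge_j\big(\mathit{side}_j\to\mathbf G^+(\mathit{side}_j\to Y)\big),\\
L&:=\mu Y.\nu Z.\ \bar c[Z]\wedge\bigwedge_j\big(\mathit{side}_j\to\mathbf H^+(\mathit{side}_j\to Y)\big),\\
\varphi&:=\varphi_0\wedge\mathbf G\big((\mathit{side}_0\vee\mathit{side}_1)\to R\wedge L\big).
\end{aligned}$$

Suppose there is a solution, and take the corresponding word. Let $m$ exchange the $i$-th positions of the two sides, for every $i$. Let $q_s$ hold exactly at position $s$, and instantiate $c$ by $\bigvee_s(q_s\wedge\mathbf E(q_{m(s)}\wedge[\ ]))$, where $s$ ranges over the positions that carry a letter. At such a position, both $c[\psi]$ and $\bar c[\psi]$ say that $\psi$ holds at $m(s)$. So $R$ holds at the two $i$-th positions by downward induction on $i$, and $L$ holds there by upward induction. Hence $\varphi$ is satisfiable.

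Conversely, suppose that $\varphi$ holds when $c$ denotes a monotone operator $f$. Let $R_\alpha$ be the value of the inner fixpoint of $R$ for $Y=\bigcup_{\beta<\alpha}R_\beta$. Let $\rho(s)$ be the least $\alpha$ with $s\in R_\alpha$. Define $L_\alpha$ and $\lambda(s)$ in the same way. Along each side, $\rho$ strictly decreases and $\lambda$ strictly increases.

Let $s$ carry the letter $e$, and let $U$ be the set of positions in $R_{\rho(s)}$ that carry $e'$. Then $s\in f(U)$ and $s\notin f(\mathbb N\setminus L_{\lambda(s)})$. By monotonicity, $U$ meets $L_{\lambda(s)}$. So we can choose a position $m(s)$ that carries $e'$ and satisfies
$$\rho(m(s))\le\rho(s),\qquad\lambda(m(s))\le\lambda(s).$$
The position $m(m(s))$ is on the side of $s$. The inequality for $\rho$ shows that it is not earlier than $s$, and the one for $\lambda$ that it is not later. Hence $m$ is an involution, and so it preserves $\rho$. It is therefore an order-preserving and symbol-preserving bijection between the sides, and the instance has a solution.

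For Kripke structures with one action, add the conjunct $\#_{\bar a}=0\wedge\mathbf A(\#_a=1\wedge\#_{\bar a}\le1)$. It forces the component of the current state to be an ω-word that starts there. ∎

## 4 Finite validity of ordinary formulas

We first solve a problem about finite graphs whose nodes carry tuples of rationals. We then reduce finite satisfiability to it.

### 4.1 Networks

We call rational numbers *atoms*. A *token* of dimension $k\ge1$ is an expression $p(x_1,\dots,x_r)$, where $p$ comes from a finite set of symbols, $r\le k$, and the $x_i$ are atoms. The group $G$ of increasing bijections of $\mathbb Q$ acts on tokens and on everything built from them. There are at most $r^r$ orbits of $r$-tuples of atoms. An invariant set is represented by listing one element of each of its orbits.

**Definition 5 (networks and specifications).** Let $\Lambda$ be a finite set of labels. A *network* is a finite undirected multigraph, possibly with loops. Every node has a token as its *colour*, and each of the two ends of an edge has a label. The *port* of an end is the pair formed by the colour of its node and its label.

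A *specification* consists of

1. an invariant set of admissible colours;
2. an invariant symmetric compatibility relation on ports;
3. for each admissible colour, a nondeterministic finite automaton over $\Lambda$ that depends only on the orbit of the colour.

A network *satisfies* the specification if all its colours are admissible, the two ports of every edge are compatible, and the labels at every node can be listed in an order accepted by the automaton of its colour.

A *vector* is a finite integer combination of tokens. An element of a set $W$ of vectors is *reversible in $W$* if it occurs in a finite multiset of elements of $W$ with sum zero. We need the following tool.

**Lemma 6 (zero sums).** *Let $W$ be a finite union of orbits of vectors of dimension $k$, with a representation of size $N$. The reversible vectors of $W$ can be computed in time $N^{O(k^2)}$.*

*Proof sketch (full proof in Appendix A).* A zero sum remains zero if we erase all atoms, and also if we keep only the tokens that contain a given atom. This gives two tests, the second of which is recursive. We discard vectors that fail a test until none does. A Ramsey argument shows that the remaining vectors are reversible. ∎

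This is a problem of orbit-finite linear programming. Hofman and Lasota [15] solved it in dimension one, and Ghosh, Hofman and Lasota [11] solved it for unordered atoms.

**Proposition 7.** *Given a specification of size $N$ and dimension $k$, the colours that occur in networks satisfying it can be computed in time $N^{O(k^2)}$.*

*Proof.* We use tokens $\mathsf{end}(\gamma,\lambda)$ and $\mathsf{run}(\gamma,q,z)$. Here $\gamma$ is an admissible colour, $\lambda$ is a label, $q$ is a state of the automaton of $\gamma$, and $z$ is an additional atom. Let $W$ consist of the vectors

- $\mathsf{run}(\gamma,q_0,z)$, where $q_0$ is the initial state;
- $\mathsf{run}(\gamma,q',z')-\mathsf{run}(\gamma,q,z)+\mathsf{end}(\gamma,\lambda)$, where $q\xrightarrow{\lambda}q'$ and $z<z'$;
- $-\mathsf{run}(\gamma,q,z)$, where $q$ is final;
- $-\mathsf{end}(\gamma,\lambda)-\mathsf{end}(\gamma',\lambda')$, where the two ports are compatible.

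A network satisfying the specification gives a zero sum. Take the vectors of an accepting run for each node, and one vector of the last kind for each edge.

Conversely, given a zero sum, match the positive and negative occurrences of every token. The $\mathsf{run}$ tokens arrange the vectors of the first three kinds into paths and cycles. There are no cycles, because $z$ increases. So these vectors split into accepting runs, and we create one node for each run. The vectors of the last kind pair the letters of these runs into edges.

Hence $\gamma$ occurs in a network satisfying the specification iff $\mathsf{run}(\gamma,q_0,0)$ is reversible. The set $W$ has dimension $k+1$ and a representation of size polynomial in $N$, so Lemma 6 applies. ∎

### 4.2 The specification of a formula

Let $V$ be the graph of an ordinary formula. We describe winning strategies by ranks, in the tradition of the signatures of [22, 3].

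A colour is a pair $\gamma=(\tau,r)$. Here $\tau\subseteq V$, and $r$ assigns an atom $r(\psi,q)$ to each $\psi\in V$ and each odd priority $q$. For colours $\gamma=(\tau,r)$ and $\gamma'=(\tau',r')$, write $(\gamma,\psi)\rhd(\gamma',\chi)$ if $\chi\in\tau'$ and
$$r(\psi,q)\ge r'(\chi,q)\quad\text{for all odd }q\ge\Omega(\psi),\text{ with strict inequality if }q=\Omega(\psi).$$
A label is a pair $(a,M)$, where $a\in Act^\pm$ and $M$ is a set of pairs $(\theta,i)$ such that $\theta\in V$ is a modality (1) with $a_i=a$. Intuitively, $M$ lists the sets $U_i$ into which Verifier puts the state at the other end of the edge.

**Definition 8 (specification of $V$).**

1. A colour $\gamma=(\tau,r)$ is admissible if $\tau$ contains no complementary literals, and $(\gamma,\psi)\rhd(\gamma,\chi)$ holds for every conjunct $\chi$ of each conjunction $\psi\in\tau$ and for some disjunct $\chi$ of each disjunction $\psi\in\tau$.
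2. Ports $(\gamma,(a,M))$ and $(\gamma',(a',M'))$ are compatible if $a'=\bar a$, if $(\gamma,\theta)\rhd(\gamma',\varphi_i)$ for every $(\theta,i)\in M$, where $\varphi_i$ is the $i$-th argument of $\theta$, and if the symmetric condition holds for $M'$.
3. At a node of colour $(\tau,r)$, every modality $\theta\in\tau$ of the form (1) must satisfy
$$\sum_{(a,M)}\Big(\sum_{i:\,(\theta,i)\in M}k_i\;-\;l_a\Big)\ge k_0,$$
where the outer sum ranges over the labels at the node, with multiplicity.

**Lemma 9.** *Condition 3 is described by an automaton that can be constructed in exponential time.*

*Proof.* The condition has the form $\sum_\lambda\delta(\lambda)\ge b$, with $\delta(\lambda),b\in\mathbb Z^d$ and $d\le|V|$. Let $\Delta\ge1$ bound the maximum norm of these vectors. The states of the automaton are the integer vectors of norm at most $(d+1)\Delta$. The initial state is $0$ and the final state is $b$. Reading $\lambda$ adds $\delta(\lambda)$, and a silent move subtracts a unit vector. Every accepted word satisfies the condition.

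Conversely, suppose a multiset of labels satisfies it. Then its vectors $\delta(\lambda)$, some negated unit vectors, and $-b$ sum to zero. The Steinitz lemma [14] states that vectors of $\mathbb R^d$ with norm at most $\Delta$ and sum zero can be ordered so that all partial sums have norm at most $d\Delta$. Deleting $-b$ from such an ordering gives an accepting run. Silent moves are eliminated as usual. ∎

For $a\in Act$, an edge whose end at $s$ has action $a$ and whose other end is at $t$ represents the transition $s\to_a t$. A network is *simple* if no two edges represent the same transition. We regard a simple network as a transition system, where $p$ holds at a node iff its set $\tau$ contains the literal $p$.

Every network can be made simple. Number its edges $1,\dots,L$ and replace each node $s$ by copies $(s,i)$, for $i\in\mathbb Z_L$. Replace edge number $j$, from $s$ to $t$, by edges from $(s,i)$ to $(t,i+j)$. Each copy has the colour and labels of its original, so the same specifications are satisfied.

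**Lemma 10.**

1. *The states and transitions of any finite transition system can be coloured and labelled so as to satisfy the specification of $V$, with $\tau(s)$ the set of vertices that hold at $s$.*
2. *In a simple network satisfying the specification of $V$, every $\psi\in\tau(s)$ holds at $s$.*

*Proof.* (1) Fix a positional strategy that wins from all winning positions of Verifier. For $a\in Act^\pm$, label the end at $s$ of $s\to_a t$ by $(a,M)$. Here $M$ contains $(\theta,i)$ iff $\theta\in\tau(s)$, $a_i=a$, and the strategy puts $t$ into $U_i$ at $(s,\theta)$.

For $\psi\in\tau(s)$, consider the finite plays from $(s,\psi)$ that follow the strategy and see no priority above $q$. Let the rank $r(\psi,q)$ at $s$ be the largest number of occurrences of $q$ in such a play. Let it be $0$ if there is no such play or if $\psi\notin\tau(s)$. Ranks are finite, since a repeated position of priority $q$ would give a losing cycle. Every move allowed by the strategy satisfies $\rhd$, because it can be prefixed to a play. The three conditions follow.

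(2) By conditions 1–3, Verifier can play so that all positions $(t,\chi)$ satisfy $\chi\in\tau(t)$ and all moves satisfy $\rhd$. Simplicity ensures that condition 3 counts distinct successors. So she loses no finite play. Suppose that the largest recurring priority $q$ of an infinite play is odd. Then the rank for $q$ eventually never increases, and it decreases infinitely often. This is impossible, because the network contains finitely many atoms. ∎

**Theorem 11.** *Satisfiability of ordinary formulas over finite transition systems, and over finite Kripke structures, is EXPTIME-complete. In particular, this holds for the full graded μ-calculus.*

*Proof.* By Lemma 10, $\varphi$ holds somewhere in a finite transition system iff a colour with $\varphi\in\tau$ occurs in a network satisfying the specification of its graph. This specification has dimension at most $|V|^2$ and, by Lemma 9, size $2^{|\varphi|^{O(1)}}$. Proposition 7 gives the upper bound. For Kripke structures, add the conjunct $\mathbf A(\sum_{a\in Act}\#_a\ge1)$ and restrict a model to one component.

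The lower bound is inherited from CTL, which is EXPTIME-complete and has the finite model property [8]. ∎

Rabin's theorem [21] decides whether a monadic second-order sentence holds in some labelled tree. Theorem 11 gives a periodic version. View a finitely generated free group as a structure with its identity and with right multiplication by each generator. A labelling is *periodic* if it is invariant under left multiplication by a subgroup of finite index.

**Corollary 12.** *It is decidable whether a monadic second-order sentence holds in some periodic labelling of a finitely generated free group.*

*Proof.* Take the generators as actions. The periodic labellings are the maps $g\mapsto\ell(s\cdot g)$, where $s$ is a state of a finite system in which every action is a permutation. On the tree of reduced words, the sentence is equivalent to a parity tree automaton [21, 5]. Its acceptance game is the game of a formula graph that remembers the last direction taken and uses $\langle a\rangle$ to move in direction $a$. Add the conjunct $\mathbf A\bigwedge_{a\in Act^\pm}(\#_a=1)$ and apply Theorem 11. ∎

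## 5 Finite validity of contextual formulas

### 5.1 Contexts as transitions

A monotone operator can be simulated by a diamond followed by a box. This is a classical device of modal logic [16].

**Definition 13 (relational form).** Take a fresh action $v$, and a fresh action $u_c$ for each context variable $c$ of $\varphi$. The ordinary formula $\varphi^r$ is obtained by replacing every $c[\psi]$ by $\langle u_c\rangle[v]\psi$ and every $\bar c[\psi]$ by $[u_c]\langle v\rangle\psi$. We keep the name $Act$ for the original actions. A system is *tight* if its $Act$-transitions form a connected Kripke structure on all its states.

**Example 14.** The formula $\varphi=c[p]\wedge\neg c[\mathrm{false}]\wedge\mathbf A\neg p$ is unsatisfiable, since a context sees only the current component. However, $\varphi^r$ has a model in which the fresh actions lead to a $p$-state in another $Act$-component. Tightness excludes this model.

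**Lemma 15.** *A contextual formula $\varphi$ is finitely satisfiable iff $\varphi^r$ holds at some state of a finite tight system.*

*Proof.* (⇐) Each $\langle u_c\rangle[v]$ denotes a monotone operator, and $[u_c]\langle v\rangle$ denotes its dual. By Lemma 2, this operator is denoted by a context over $Act$.

(⇒) Let $\sigma(\varphi)$ hold at a state of a finite Kripke structure $\mathcal K$ with state set $S$. We may assume that $\mathcal K$ is connected. Let $f_c$ be the operator denoted by $\sigma(c)$.

Choose a transition that lies on a cycle. Take $2^{|S|}$ copies of $\mathcal K$, and redirect this transition from each copy to the next one, cyclically. The result $\mathcal K'$ is a connected Kripke structure. For every $a\in Act^\pm$, the projection $\pi\colon\mathcal K'\to\mathcal K$ maps the $a$-successors of a state bijectively onto those of its image.

Choose distinct states $n_U$ of $\mathcal K'$ for the sets $U\subseteq S$. Add transitions $s\to_{u_c}n_U$ whenever $\pi(s)\in f_c(U)$, and $n_U\to_v t$ whenever $\pi(t)\in U$. By monotonicity, $\langle u_c\rangle[v]$ maps $\pi^{-1}(Z)$ to $\pi^{-1}(f_c(Z))$ for every $Z\subseteq S$. The dual operators, the Boolean connectives and the modalities also commute with $\pi^{-1}$. So do fixpoints, which are reached by finite iteration. Hence $\varphi^r$ holds at $s$ iff $\sigma(\varphi)$ holds at $\pi(s)$. ∎

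### 5.2 Tight models

A specification cannot demand connectivity, since it is preserved by disjoint unions. We demand instead that all components contain a common port, and we use that port to join them.

**Proposition 16.** *Whether an ordinary formula $\psi$ holds at some state of a finite tight system is decidable in exponential time.*

*Proof.* The formula $\beta=\nu X.\bigvee_{a\in Act}\langle\bar a\rangle X$ asserts an infinite backward $Act$-path. Let $V$ be the union of the graphs of $\psi$ and $\beta$. We extend the specification of $V$ as follows.

- A colour also carries an atom $d$, its *depth*, and a *root port* $(\gamma_0,(a_0,M_0))$. We require that $a_0\in Act$ and that the set $\tau$ of $\gamma_0$ contains $\beta$.
- The two nodes of any edge carry the same root port.
- An end may be *flagged*, provided that it belongs to an $Act$-edge and its node has greater depth than the opposite node.
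- Every node has an outgoing $Act$-edge. It also has a flagged end, or an end whose port, in the original specification, is the root port.

The extended specification has polynomial dimension and exponential size. By Proposition 7, it suffices to show that $\psi$ has a finite tight model iff some network satisfying the extended specification has a node with $\psi\in\tau$.

(⇒) Colour and label a tight model by Lemma 10(1). Choose a transition on a directed $Act$-cycle. Let the root port be the port at its source, and let the depth be the undirected $Act$-distance from this source. At every other node, flag an end that leads closer to the source.

(⇐) Make the network simple, and keep only the component of a node with $\psi\in\tau$, with respect to all actions. All nodes now carry the same root port. Call the components of the $Act$-edges *blocks*. A node of least depth in a block has no flagged end. So every block contains a *root edge* $s\to_{a_0}t$, whose port at $s$ is the root port. Fix one in each block, and forget the extension of the specification.

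We first arrange that no root edge is a bridge of its block. Suppose that $s\to_{a_0}t$ is one. There is an infinite forward $Act$-path from $t$, and it stays on the side of $t$. By Lemma 10(2) there is an infinite backward $Act$-path from $s$, and it stays on the side of $s$. So we can select on each side an edge that lies on a cycle within that side.

Now take two copies of the whole network, and exchange the targets of the two copies of every selected edge. The two copies of each side become connected, so the two copies of the root edge are no longer bridges. Blocks whose root edge was not a bridge are simply duplicated.

Let the blocks now be $B_1,\dots,B_m$, with root edges $s_i\to_{a_0}t_i$ that are not bridges. Replace these edges by $s_i\to_{a_0}t_{i+1}$, with indices modulo $m$. Their ports are compatible, because all the $s_i$ have the root port. Each $B_i$ remains connected, and the new edges join the blocks in a ring.

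Both steps preserve the colour and labels of every node. They also preserve simplicity. For the second step, note that if $m\ge2$, the new edges have distinct sources and join different blocks. The result is tight, and by Lemma 10(2) it is a model of $\psi$. ∎

**Theorem 17.** *Finite validity and finite satisfiability of contextual formulas of the μ-calculus with past and counting are EXPTIME-complete.*

*Proof.* The formula $\varphi^r$ has linear size, so Lemma 15 and Proposition 16 give the upper bound. Theorem 11 gives the lower bound. ∎

**Remark 18.** It is essential that every state of a Kripke structure has a successor. If deadlocks are allowed, a formula can force its component to be a finite word. The proof of Theorem 4, without the blanks, then shows that contextual validity over finite transition systems is undecidable.

### 5.3 Validity of contextual linear-time formulas

Theorem 17 shows that past is needed in Theorem 4.

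**Corollary 19.** *Validity of contextual formulas of the linear-time μ-calculus without past is decidable in exponential time.*

*Proof.* We decide satisfiability. Call a lasso with a local monotone operator $f_c$ for each $c$ a *model*. A satisfiable ordinary formula holds on an ultimately periodic word, and so at the first state of a lasso. By Lemma 2, $\varphi$ is therefore satisfiable iff it holds at the first state of a model.

Let $V$ be the union of the graphs of $\varphi$ and $\neg\varphi$, and let $[\![\psi]\!]$ be the set of states where $\psi\in V$ holds. The *profile* of a model records which vertices hold at its first state and which inclusions hold between the sets $[\![\psi]\!]$. There are exponentially many profiles. We compute those that occur.

We start with cycles. On a cycle every operator is local. A candidate profile is described by a conjunction of vertices of $V$ and of formulas $\mathbf A(\psi\to\chi)$ and $\mathbf E(\psi\wedge\neg\chi)$. Add $\mathbf A(\#_a=1\wedge\#_{\bar a}=1)$. By Lemma 2, the resulting graph is finitely satisfiable iff some cycle has this profile. Theorem 17 decides this.

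Every other model arises from a shorter one by prepending a state $s$. For this we choose the label of $s$ and, for each $c$, an arbitrary monotone Boolean function $F_c(U)$ that tells whether $s\in f_c(U)$. Truth at the old states does not change. Let $[\![\psi]\!]$ refer to the old model.

At $(s,c[\psi])$, Verifier may restrict her choice to $[\![\psi]\!]$ and $[\![\psi]\!]\cup\{s\}$. As $\psi$ ranges over $V$, these sets form a family closed under complement. So the values of $F_c$ on this family determine her options for both $c$ and $\bar c$. An assignment of such values extends to a monotone function iff it respects the inclusions in the family, and the old profile determines these. It also determines the winner at each $(s,\mathbf X\psi)$.

Given the label and these values, we find the vertices that hold at $s$ by solving a parity game on $V$. Together with the old profile they determine the new one. So the possible successors of a profile can be computed in exponential time, and a reachability search completes the algorithm. ∎

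## 6 The size of counterexamples

Let $\mathrm{tow}(0)=1$ and $\mathrm{tow}(n+1)=2^{\mathrm{tow}(n)}$. For a tuple $x$, let $\partial_i x$ be $x$ without its $i$-th entry. A random strictly increasing $n$-tuple $x$ of natural numbers, with finitely many possible values, is *$\varepsilon$-spread* if the distributions of $\partial_1x,\dots,\partial_nx$ are pairwise within total variation distance $\varepsilon$.

Gravin, Sun and Tang [13] construct such tuples and show that they need tower-sized entries. We use a version with explicit constants.

**Lemma 20.** *Let $n\ge4$ and $\varepsilon>0$.*

1. *There is an $\varepsilon$-spread $n$-tuple with rational probabilities.*
2. *If $9n\varepsilon<1$ and there is an $\varepsilon$-spread $n$-tuple with entries below $2^N$, then there is a $9n\varepsilon$-spread $(n-1)$-tuple with entries below $N$.*

*Proof sketch (full proof in Appendix B).* Part 1 follows from Ramsey's theorem by duality. For part 2, replace each pair of neighbouring entries by the highest bit in which they differ. ∎

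**Theorem 21.** *For every $n\ge4$ there is a finitely satisfiable ordinary formula $\varphi_n$, with a graph of size polynomial in $n$, all of whose finite models have more than $\mathrm{tow}(n-2)/n$ states. Apart from boxes and diamonds, its only modalities are of the form $\#_a\le1$.*

*Proof.* Let $m=n^2$, and take actions $a_1,\dots,a_{n-1},b$. A *walk* moves between pairs $(s,j)$, with $s$ a state and $1\le j\le n$, by two kinds of steps. It may *descend* from $(s,j+1)$ to $(s,j)$. If $s\to_{a_i}t$ and $j<n$, it may also move in either direction between $(t,j)$ and $(s,j')$, where $j'=j$ for $j<i$ and $j'=j+1$ otherwise.

The formula $\varphi_n$ says that the following hold throughout the component.

1. Every state has exactly one $b$-successor and one $b$-predecessor, and at most one $a_i$-successor and one $a_i$-predecessor.
2. A counter, encoded by $m$ propositions, increases by one modulo $2^m$ along $b$.
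3. Every state with a nonzero counter has an $a_i$-successor for every $i$.
4. No walk descends infinitely often.

For condition 4, take one conjunction for each $j$, and let Refuter choose the steps of the walk through boxes. Descents pass through vertices of priority $1$, and the other vertices have priority $0$.

On a finite system, condition 4 holds iff there are strictly increasing $n$-tuples $x(s)$ such that
$$\partial_i x(s)=\partial_n x(t)\quad\text{whenever }s\to_{a_i}t.\tag{2}$$
Indeed, such tuples bound the number of descents. Conversely, we can let $x_j(s)$ be the largest number of descents in a walk from $(s,j)$. This number is below $n|S|$.

To build a model, take a $(2^{-m}/n)$-spread tuple with rational probabilities. Realize it as $x(s)$ for a uniformly random element $s$ of a set $S$ whose size is a multiple of $2^m$. For each $i$ there is a partial injection $\to_{a_i}$ that satisfies (2) and is undefined on at most $2^{-m}|S|/n$ states. So at most $2^{-m}|S|$ states lack some $a_i$-successor. Distribute the counter values evenly, giving value $0$ to these states, and let $b$ be any permutation that increments the counter.

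Now consider a finite model, which we may assume connected. Exactly a fraction $2^{-m}$ of its states have counter $0$. By (2) and the injectivity of $\to_{a_i}$, the tuple $x(s)$ of a uniformly random state is $2^{1-m}$-spread. Since $(9n)^{n-3}\,2^{1-m}<1$, we can apply Lemma 20(2) $n-3$ times. If $n|S|\le\mathrm{tow}(n-2)$, we obtain a strictly increasing triple with entries below $\mathrm{tow}(1)=2$, which is impossible. ∎

## 7 Conclusions

With fixpoints, past and counting, the cost of context variables depends on the class of systems. Over all Kripke structures they make validity undecidable. Over finite Kripke structures, contextual and ordinary validity are both EXPTIME-complete, although a false law may have only non-elementary counterexamples. This is the opposite of first-order logic, where the valid sentences are recursively enumerable and the finitely valid ones are not.

We have not determined the exact complexity of the linear-time case without past, which lies between PSPACE and EXPTIME. It also remains to be seen whether the symbolic procedure can be made practical.

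## A Proof of Lemma 6

For a vector $w$, let $\mathrm{supp}(w)$ be the set of atoms in its tokens with nonzero coefficient. Let $w|_x$ be the part of $w$ formed by the tokens that contain the atom $x$. For a finite set $P$ of atoms, let $G_P$ be the subgroup of $G$ that fixes every element of $P$. The *gaps* of $P$ are the $|P|+1$ open intervals into which it cuts $\mathbb Q$.

A *system over $P$* is a finite union $W$ of $G_P$-orbits of vectors, all of whose tokens contain every atom of $P$. Lemma 6 concerns $P=\emptyset$. Let $C$ be the set of finite sums of elements of $W$, including $0$. Then $w\in W$ is reversible iff $-w\in C$. Note that a $G_P$-orbit splits into finitely many $G_T$-orbits for every finite $T\supseteq P$.

### A.1 Two tests

**Erasure.** Let $\pi(w)$ be the result of replacing each token of $w$ by its $G_P$-orbit. The set $\pi(W)$ is finite. A vector $w$ passes the *erasure test* if $\pi(w)$ is reversible in $\pi(W)$. Since rational solutions can be scaled to integers, this is a linear program.

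**Sweeps.** There is one *sweep* for each gap $I$ and each order ${\prec}\in\{<,>\}$. The two directions play the role of the forward and backward firing tests for continuous Petri nets [10].

A sweep computes sets $D_0=\emptyset,D_1,\dots$ of pairs $(w,x)$, where $w\in W$ and $x\in\mathrm{supp}(w)\cap I$. Such a pair is *exposed at stage $i$* if $(w,y)\in D_i$ for all $y\succ x$ in $\mathrm{supp}(w)\cap I$. Put
$$W^i_x=\{\,w|_x\mid(w,x)\text{ is exposed at stage }i\,\}.$$
Let $D_{i+1}$ consist of the pairs $(w,x)$ exposed at stage $i$ for which $w|_x$ is reversible in $W^i_x$.

By induction, the sets $D_i$ increase and are $G_P$-invariant, and $W_x^i$ is a system over $P\cup\{x\}$. There are finitely many orbits of pairs, so the sequence stabilizes at a set $D$. A vector passes the sweep if all its pairs belong to $D$.

**Lemma 22.** *Reversible vectors pass all tests.*

*Proof.* Let $\sum_jw_j=0$. The erasure test is passed because $\pi$ is linear. For a sweep, go through the atoms of the $w_j$ in $I$ in $\prec$-decreasing order. When we reach $x$, all pairs $(w_j,x)$ are exposed at the final stage, by induction. Since $\sum_jw_j|_x=0$, they belong to $D$. ∎

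### A.2 Completeness of the tests

In this subsection we assume that all vectors of $W$ pass all tests. We show that they are all reversible.

**Lemma 23 (heights).** *Fix a gap $I$ and an order $\prec$, and add a least element $\bot$ to $I$. Let $h\colon C\to I\cup\{\bot\}$ satisfy $h(u+v)=\max_\prec(h(u),h(v))$ and $h(u)\in\mathrm{supp}(u)\cup\{\bot\}$. Then $h$ is constantly $\bot$.*

*Proof.* We show by induction on $i$ that $(w,x)\in D_i$ implies $h(w)\ne x$. Let $(w,x)\in D_{i+1}$. There are pairs $(w_j,x)$, exposed at stage $i$, such that $u=w+\sum_jw_j$ satisfies $u|_x=0$. By the induction hypothesis, $h(w_j)\preceq x$. So $h(w)=x$ would give $h(u)=x$, although $x\notin\mathrm{supp}(u)$.

All pairs belong to $D$. Hence $h=\bot$ on $W$, and so on $C$. ∎

A set $B\subseteq W$ *dominates* $u\in C$ if $u+v$ is a sum of elements of $B$ for some $v\in C$. It dominates a sum of elements of $C$ iff it dominates each summand. Domination is also transitive: if $B'$ dominates all elements of $B$, it dominates everything that $B$ does. We call $B$ *dominating* if it dominates all of $C$.

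**Lemma 24.** *There is a finite dominating set.*

*Proof.* We treat the gaps one at a time. We maintain a finite set $T\supseteq P$, disjoint from the untreated gaps, such that
$$B=\{\,w\in W\mid\text{all atoms of }w\text{ in treated gaps belong to }T\,\}$$
is dominating. Initially $T=P$ and $B=W$. At the end, $B$ is finite.

Let $I$ be an untreated gap. For $z\in I$, let $B^{<z}$ consist of the vectors of $B$ all of whose atoms in $I$ are below $z$. Define $B^{>z}$ symmetrically. For $u\in C$, put
$$Z(u)=\{\,z\in I\mid B^{<z}\text{ dominates }u\,\}.$$
This set is nonempty and upward closed, and $Z(u+v)=Z(u)\cap Z(v)$. It is invariant under $G_{T\cup\mathrm{supp}(u)}$. So either $Z(u)=I$, or its infimum belongs to $\mathrm{supp}(u)\cap I$. Let $h(u)$ be $\bot$ in the first case and this infimum in the second. By Lemma 23, $h=\bot$. Thus every $B^{<z}$ is dominating. By the opposite sweep, so is every $B^{>z}$.

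Fix $z\in I$, and let $H$ be the subgroup of $G_T$ that fixes all points of $I$ up to $z$. The vectors of $B^{>z}$ contain none of these points. So their $H$-orbits are their $G_{T\cup\{z\}}$-orbits, and there are finitely many. Representatives of these orbits are dominated by a finite subset of $B^{<z}$. Let $K$ be the set of atoms of this subset in $I$.

The set $B'=\{w\in B\mid\mathrm{supp}(w)\cap I\subseteq K\}$ is $H$-invariant and dominates the representatives. Hence it dominates all of $B^{>z}$, and so it is dominating. We continue with $T\cup K$ and $B'$. ∎

The next lemma does not depend on the tests.

**Lemma 25 (averaging).** *If $\pi(u)=0$, there are finitely many $g_j\in G_P$ and integers $\beta_j$ such that $\sum_j\beta_j=1$ and $\sum_j\beta_j\,g_ju=0$.*

*Proof.* For each open interval $I$ we define integer combinations $m_n(I)$ of increasing $n$-tuples from $I$ such that
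$$\partial_l\,m_n(I)=m_{n-1}(I)\qquad(1\le l\le n),\tag{3}$$
where $\partial_l$ deletes the $l$-th entry. Let $m_0(I)$ be the empty tuple. Fix $b\in I$, and write $L_i$ and $R_i$ for $m_i$ of the parts of $I$ below and above $b$. With juxtaposition denoting concatenation, extended bilinearly, put
$$m_n(I)=\sum_{i=0}^{n-1}L_i\,b\,R_{n-1-i}\;-\;\sum_{i=1}^{n-1}L_i\,R_{n-i}\qquad(n\ge1).$$
Equation (3) is clear for $n=1$. For $n\ge2$, by induction, $\partial_l$ maps the two sums to
$$\sum_{i=0}^{n-2}L_i\,b\,R_{n-2-i}+L_{l-1}R_{n-l}\qquad\text{and}\qquad\sum_{i=1}^{n-2}L_i\,R_{n-1-i}+L_{l-1}R_{n-l}.$$
Their difference is $m_{n-1}(I)$, which proves (3). In particular, the coefficients of $m_n(I)$ sum to $1$.

Let $u$ have $n_I$ atoms in the gap $I$. Expand the product of the $m_{n_I}(I)$ over all gaps. Each term has a coefficient $\beta_j$ and prescribes new positions for the atoms of $u$ outside $P$. Choose $g_j\in G_P$ that moves them there. Then $\sum_j\beta_j=1$.

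Let $t$ be a token of $u$, with $r_I$ distinct atoms in $I$. By (3), $\sum_j\beta_j\,g_jt$ places these atoms according to the product of the $m_{r_I}(I)$. So this vector depends only on the $G_P$-orbit of $t$. Since $\pi(u)=0$, we get $\sum_j\beta_j\,g_ju=0$. ∎

**Lemma 26.** *All vectors of $W$ are reversible.*

*Proof.* Let $B$ be a finite dominating set. By the erasure test, for each $w\in B$ there is $v_w\in C$ with $\pi(w+v_w)=0$. Put $u=\sum_{w\in B}(w+v_w)$. Then $\pi(u)=0$, and
$$\text{for every }v\in C,\quad nu-v\in C\ \text{ for all sufficiently large }n.\tag{4}$$
If $-nu\in C$ for some $n\ge1$, then (4) gives $-w\in C$ for every $w\in W$, and we are done. Assume otherwise.

Let $K$ be the rational cone generated by $W$, so that $-u\notin K$. On the space $K-K$, define
$$p(v)=\inf\{\,t\in\mathbb Q\mid tu-v\in K\,\}.$$
The set is nonempty by (4). It is bounded below, because $tu-v\in K$ and $t'u+v\in K$ imply $t+t'\ge0$. So $p$ is a real-valued sublinear function. By the Hahn–Banach theorem there is a $\mathbb Q$-linear map $\lambda\colon K-K\to\mathbb R$ with $\lambda\le p$. It is nonnegative on $C$ and satisfies $\lambda(u)=1$.

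The vectors $gu$ with $g\in G_P$ form finitely many orbits under $G_{P\cup\mathrm{supp}(u)}$. This group fixes $u$ and preserves $C$. So by (4) there is a single $M\ge1$ with $Mu-gu\in C$ for all $g\in G_P$. Applying $g^{-1}$ and then $\lambda$, we obtain
$$1/M\le\lambda(gu)\le M\qquad\text{for all }g\in G_P.$$

Take $g_j$ and $\beta_j$ from Lemma 25, and let $\eta=1/(2M\sum_j|\beta_j|)$. Let $A=\mathrm{supp}(u)\setminus P$. The vector $gu$ is determined by the set $gA$. Divide $[1/M,M]$ into finitely many intervals of length at most $\eta$, and colour $gA$ by the interval that contains $\lambda(gu)$.

By the product Ramsey theorem [12], we can choose arbitrarily large finite subsets of the gaps such that all sets $gA$ within their union have the same colour. Choose $g\in G_P$ that maps $\bigcup_jg_jA$ into such a union. Then
$$0=\sum_j\beta_j\,\lambda(gg_ju)\;\ge\;\frac1M-\eta\sum_j|\beta_j|\;=\;\frac1{2M},$$
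a contradiction. ∎

### A.3 The algorithm

Remove from $W$ all vectors that fail a test, and repeat until none fails. A zero sum contains only reversible vectors, so by Lemma 22 no reversible vector is ever removed. By Lemma 26, all remaining vectors are reversible.

Each stage of a sweep needs one recursive call, on $W^i_x$ for a single $x\in I$, because $G_P$ acts transitively on $I$. At recursion depth $j$ we have $|P|=j$. At depth $k$ no token has an atom outside $P$, so there is nothing to sweep and the recursion stops.

An orbit at depth $j$ is determined by an input orbit and a sequence of $j$ of its atoms. So every system has at most $N^{k+1}$ orbits of vectors and $N^{k+2}$ orbits of pairs. These numbers bound the rounds of removal and the stages of a sweep, up to one final check. Coefficients never grow.

Each call therefore takes time $N^{O(k)}$, apart from its $N^{O(k)}$ recursive calls. The total time is $N^{O(k^2)}$. ∎

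## B Proof of Lemma 20

(1) For a random tuple $x$, let $\mu_i$ be the distribution of $\partial_ix$. The vectors $(\mu_i-\mu_n)_{i<n}$, over all random increasing $n$-tuples, form a convex subset of an $\ell^1$ space. Suppose that it avoids the open ball of radius $\varepsilon$. By the Hahn–Banach theorem there are functions $f_i$ with values in $[-1,1]$ such that
$$\sum_{i<n}\big(f_i(\partial_ix)-f_i(\partial_nx)\big)\ge\varepsilon$$
for every increasing $x$. By Ramsey's theorem there is an infinite set on whose increasing $(n-1)$-tuples each $f_i$ varies by less than $\varepsilon/n$. This is a contradiction. So some vector has norm below $\varepsilon$. This remains true after a small perturbation that makes the probabilities rational.

(2) We use the stepping-up function of Erdős and Hajnal (see [12]). Let $\delta(a,b)<N$ be the highest bit in which $a$ and $b$ differ. For $a<b<c$ we have
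$$\delta(a,b)\neq\delta(b,c),\qquad\delta(a,c)=\max(\delta(a,b),\delta(b,c)).$$
Write $\delta(x)$ for the sequence of the values $\delta(x_j,x_{j+1})$. Let $A(a,b,c)$ be $1$ if $\delta(a,b)<\delta(b,c)$, and $0$ otherwise. For $a<b<c<d$, the two properties give
$$A(a,b,c)\le A(a,b,d)\ge A(a,c,d)\le A(b,c,d).$$

Let $a,b,c,d$ be four consecutive entries of the $\varepsilon$-spread tuple $x$. These four triples occupy the same positions in four of the tuples $\partial_ix$, so the four expectations differ by at most $\varepsilon$. Each of the three inequalities is therefore strict with probability at most $\varepsilon$. Hence $\delta(x)$ is strictly monotone, except with probability at most $3(n-3)\varepsilon<1$.

If $\delta(x)$ is monotone, let $y$ list its entries in increasing order. Otherwise, let $y$ be a fixed one of the tuples obtained in this way. Let $E$ be a set of increasing $(n-2)$-tuples, and let $1\le i\le n-1$.

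If $\delta(x)$ increases, then $\partial_iy=\delta(\partial_{i+1}x)$. If it decreases, then $\partial_iy$ is the reversal of $\delta(\partial_{n-i}x)$. Since $n-2\ge2$, in both cases
$$\mathbf 1[\partial_iy\in E]=\mathbf 1[\delta(\partial_{i+1}x)\in E]+\mathbf 1[\text{the reversal of }\delta(\partial_{n-i}x)\text{ is in }E].$$
In the exceptional case, the right side minus the left side lies in $[-1,2]$. As $i$ varies, the expectation of the right side changes by at most $2\varepsilon$. So $\Pr(\partial_iy\in E)$ changes by at most $2\varepsilon+9(n-3)\varepsilon\le9n\varepsilon$. ∎
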